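# A short proof of global regularity without contact for a viscous fluid under an undamped beam

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Liu recently proved that a two-dimensional Navier–Stokes fluid under a purely elastic beam has a unique global strong solution, and that the beam never touches the bottom. We give a much shorter proof. The main new step is to estimate the pressure directly, at each fixed time, which reduces the regularity theory to three elementary energy inequalities. The only fluid–structure result we quote is the local existence theory for the damped beam. All bounds in the main theorem come out uniform in time.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb T=\mathbb R/L\mathbb Z$, $\Omega(t)=\{(x,y):x\in\mathbb T,\ 0<y<h(t,x)\}$ and $N=(-h_x,1)$. Fix $\rho_f,\rho_s,\mu,\alpha>0$ and $\beta\ge0$. With $\sigma=\mu(\nabla u+\nabla u^\top)-p\,\mathrm{Id}$, the system is

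$$
\begin{aligned}
&\rho_f(u_t+u\cdot\nabla u)=\mu\Delta u-\nabla p,\qquad \operatorname{div}u=0\quad\text{in }\Omega(t),\\
&u|_{y=0}=0,\qquad u|_{y=h}=h_te_2,\\
&\rho_sh_{tt}-\beta h_{xx}+\alpha h_{xxxx}-\gamma h_{txx}=\Phi:=-e_2\cdot\sigma N|_{y=h}.
\end{aligned}\tag{1}
$$

The case of interest is $\gamma=0$. Damping $\gamma\in(0,1]$ serves only as an approximation.

We write $\|\cdot\|$ for spatial $L^2$ norms, $\|\cdot\|_s$ for the norm of $H^s(\mathbb T)$, and $\langle\cdot,\cdot\rangle$ for duality on $\mathbb T$. Unmarked integrals are over $\mathbb T$. On $\mathcal O=\mathbb T\times(0,1)$ we use the pull-backs $U(t,x,z)=u(t,x,zh)$ and $P(t,x,z)=p(t,x,zh)$.

A *strong solution* on $[0,T]$ is a solution of (1) with $h>0$ and

$$
\begin{gathered}
h\in C_tH^3\cap L^2_tH^{7/2},\qquad h_t\in C_tH^1\cap L^2_tH^{3/2},\qquad h_{tt}\in L^2_tH^{-1/2},\\
U\in C_tH^1\cap L^2_tH^2,\qquad U_t\in L^2_tL^2,\qquad P\in L^2_tH^1 .
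\end{gathered}
$$

Since $h,1/h,h_x,h_{xx},h_t$ are bounded, this is the class of [L, Definition 1.1].

Initial data $(h,h_t,u)|_{t=0}=(h_0,h_1,u_0)$ are *admissible* if $h_0\in H^3$ is positive, $h_1\in H^1$ has mean zero, and $u_0\in H^1(\Omega(0))$ is divergence free with traces $0$ and $h_1e_2$. Let $H$ be the mean of $h_0$, and put

$$
E=\tfrac12\big(\rho_f\|u\|^2+\rho_s\|h_t\|^2+\beta\|h_x\|^2+\alpha\|h_{xx}\|^2\big),\qquad
D=\mu\|\nabla u\|^2+\gamma\|h_{tx}\|^2,\qquad S=\int\frac1h .
$$

**Theorem 1.** *Let $\gamma=0$.*

*(a) Every strong solution satisfies, as long as it exists,*
$$S(t)\le CS(0),\qquad \min_xh(t,x)\ge (CS(0))^{-3}.$$
*Here $C$ depends only on $E(0)$, $H$, $L$ and the coefficients.*

*(b) For all admissible data there is a unique global strong solution. It satisfies $E(t)+\int_0^tD=E(0)$ and*

$$
\begin{aligned}
&\sup_{t\ge0}\big(\|u\|_{H^1}^2+\|h\|_3^2+\|h_t\|_1^2\big)
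+\int_0^\infty\big(\|u_t\|^2+\|u\|_{H^2}^2+\|p\|_{H^1}^2\big)\,dt\\
&\qquad+\int_0^\infty\big(\|h-H\|_{7/2}^2+\|h_t\|_{3/2}^2+\|h_{tt}\|_{-1/2}^2\big)\,dt\le C'.
\end{aligned}\tag{2}
$$

*Here $C'$ depends only on $L$, the coefficients, $1/\min h_0$, $\|h_0\|_3$, $\|h_1\|_1$ and $\|u_0\|_{H^1}$.*

This contains Theorems 1.2 and 1.3 of [L]. There, (2) is proved on $[0,T]$ with a constant depending on $T$, and the distance bounds are
$$S\le\mathcal R:=C_1(1+S(0))e^{C_2t},\qquad \frac1{\min h}\le \frac{2\mathcal R}{L}+\frac{2E(0)}{3\alpha}\mathcal R^3 .$$
Both follow from (a), even with $C_2=0$, by taking $C_1$ large. (If $E(0)=0$, then $h\equiv H$.) Section 6, which is not needed for Theorem 1, also recovers the smoothing theorem [L, Theorem 1.4].

### 1.2. Previous work and what is new

Grandmont and Hillairet [GH] proved global existence without contact for $\gamma>0$, and asked whether the fluid dissipation alone suffices. For $\gamma=0$, Schwarzacher and Su [SSu] constructed strong solutions up to a possible contact, for data with one more derivative. Liu [L] answered the question. His proof is, to my knowledge, the only previous one. The present proof differs from it in three ways.

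1. **Regularity.** Liu controls $h_{tt}$ by a negative-order test of the Piola-transformed system. His argument needs commutator estimates for a Bessel potential with a large parameter, a Stokes lifting in negative Sobolev spaces, and Stokes regularity in rough domains. We use none of these. We multiply the momentum equation by $\nabla p$, and then recover the one missing normal derivative from a scalar heat equation.

2. **Distance.** We keep the stream-function test of [GH] and Liu's key idea of regularizing $h_x$ by a degenerate elliptic equation. We take the coefficient of that equation to be linear in $h$. One coercivity inequality then handles both bending and inertia. Liu's maximum-principle argument and his two weighted time-derivative identities are no longer needed.

3. **Existence and uniqueness.** Liu adapts the higher-regularity theory of [SSu] and the weak–strong uniqueness theorem of [SSr]. We use neither. We let $\gamma\to0$ with fixed data, a route suggested in [L, Remark 4.1], and prove uniqueness directly.

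Some other ideas are borrowed. The tangential test and the fractional test for the height have counterparts in [L]. The Robin boundary condition behind our pressure estimate appears in [AC] for a linear model and in [KT] for an inviscid one. The comparison of two velocity fields in Section 5 follows [SSr].

Apart from standard facts about Sobolev spaces, the proof of Theorem 1 quotes only the following local result, which contains no distance estimate.

**Theorem A** ([GH, §§2.1 and 3.1], after Lequeurre). *Let $\gamma>0$ and let the data be admissible. Then (1) has a solution on a maximal interval $[0,T_\gamma)$. On each $[0,T]\subset[0,T_\gamma)$, it has $\min h>0$, $h\in H^2_tL^2\cap L^2_tH^4$, $U\in H^1_tL^2\cap L^2_tH^2$ and $P\in L^2_tH^1$. If $T_\gamma<\infty$, then $\|1/h\|_{L^\infty}+\|h_{xxx}\|+\|h_{tx}\|+\|\nabla u\|$ is unbounded on $[0,T_\gamma)$.*

By interpolation, these solutions are strong in our sense.

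## 2. Basic identities

In Sections 2–4, $(h,u,p)$ is a strong solution on $[0,T]$ with $0\le\gamma\le1$, and no constant depends on $\gamma$ or $T$. Identities involving time derivatives hold for almost every $t$. We use the transport formula
$$\frac d{dt}\int_\Omega g=\int_\Omega g_t+\int h_t\,g|_{y=h},$$
which is valid when the pull-back of $g$ lies in $W^{1,1}((0,T)\times\mathcal O)$.

On $y=h$, incompressibility gives $N\cdot u_y=-\partial_x[u_1(x,h)]=0$. Hence
$$\Phi=(p-\mu N\cdot\nabla u_2)|_{y=h}.\tag{3}$$
Let $w\in H^1(\Omega)$ be divergence free, with trace $0$ at the bottom and $\zeta e_2$ at the top, where $\zeta\in H^1(\mathbb T)$. By (1) and (3),
$$
\rho_f\int_\Omega(u_t+u\cdot\nabla u)\cdot w+\mu\int_\Omega\nabla u:\nabla w+\rho_s\langle h_{tt},\zeta\rangle+\int(\beta h_x-\alpha h_{xxx}+\gamma h_{tx})\zeta_x=0.\tag{4}
$$
The choice $(w,\zeta)=(u,h_t)$ gives the energy identity
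$$E(t)+\int_0^tD=E(0).\tag{5}$$

The flux $Q=\int_0^hu_1\,dy$ satisfies $h_t=-Q_x$. So $h$ has mean $H$ at all times, $S\ge L/H$, and
$$S'=2\int\frac{Qh_x}{h^3}.\tag{6}$$
Finally, $|u(x,y)|^2\le h\int_0^h|u_y|^2dy$ on each vertical segment, and therefore
$$\int\frac{Q^2}{h^3}+\int\frac{h_t^2}h+\int_\Omega\frac{|u|^2}{h^2}\le\frac3\mu D.\tag{7}$$

## 3. The distance estimate

In this section constants depend only on $L$, the coefficients, and upper bounds for $E(0)$, $H$ and $1/H$. By (5), the quantities $\|u\|$, $\|h_t\|$, $\|h_{xx}\|$ and $\|h\|_{W^{1,\infty}}$ are all $\lesssim1$.

**Lemma 2** (cf. [L, Lemma 2.2]). *We have $\|h_x^2/h\|\le3\|h_{xx}\|$. Moreover, there is $C_0$ such that every $M\ge C_0S$ satisfies*
$$M\ge1,\qquad h\ge M^{-3},\qquad h_x^2\le Mh.\tag{8}$$

*Proof.* Integrating $(h_x^3/h)_x=3h_{xx}h_x^2/h-h_x^4/h^2$ and using Cauchy–Schwarz gives the first claim. The same identity then bounds $(h_x^3/h)_x$ in $L^1$. Since $h_x$ vanishes somewhere, $|h_x|\lesssim h^{1/3}$.

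Consequently $|(h^{-1/3})_x|\lesssim1/h$. Since $h=H$ somewhere, $h^{-1/3}\lesssim1+S\lesssim S$. Finally, $h_x^2\lesssim h^{-1/3}h\lesssim Sh$. ∎

Fix $[a,b]\subset[0,T]$ and set $M=C_0\max_{[a,b]}S$. For $t\in[a,b]$, define the regularized slope $F$ by
$$\mathcal LF:=F-\frac hMF_{xx}=h_x\quad\text{on }\mathbb T.\tag{9}$$
After division by $h$, the Lax–Milgram lemma shows that $\mathcal L$ is an isomorphism $H^2\to L^2$, and then also $H^4\to H^2$. The first map is $C^1$ in $t$ and the second is continuous in $t$. Thus $F\in C_tH^4\cap C^1_tH^2$.

Put $\mathcal N(g)=\int\big(g^2+\frac hMg_x^2\big)$. By (8), $|h_x|/M\le\sqrt{h/M}$, so
$$\int g\,\mathcal Lg=\mathcal N(g)+\frac1M\int h_xgg_x\ge\frac12\mathcal N(g)\qquad(g\in H^2).\tag{10}$$

**Lemma 3.** *Let $B=\int h_{xxx}F_{xx}$. Then:*

*(i) $\mathcal N(F_x)=\int h_{xx}F_x\le\|h_{xx}\|^2$;*

*(ii) $\|F_{xx}\|^2+\|h_{xx}\|^2\lesssim B$;*

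*(iii) $F^2\lesssim Mh$;*

*(iv) $\mathcal N(F_t)\lesssim MD$.*

*Proof.* (i) Multiply (9) by $-F_{xx}$ and use Cauchy–Schwarz.

(ii) By (9) and (10),
$$B=\int(\mathcal LF)F_{xxxx}=\int F_{xx}\,\mathcal L(F_{xx})\ge\tfrac12\mathcal N(F_{xx}).$$
Also $h_{xx}=F_x-M^{-1}(h_xF_{xx}+hF_{xxx})$. Poincaré's inequality for $F_x$ therefore gives $\|h_{xx}\|^2\lesssim\mathcal N(F_{xx})$.

(iii) Let $G=F-h_x=hF_{xx}/M$. By (i), $\|G_x\|\lesssim1$ and $\int G^2/h\lesssim1/M$. By (8), $h^{-1/2}\le M^{3/2}$ and $|h_x|/h\le M^2$. Hence
$$\int\Big|\Big(\frac{G^2}h\Big)_x\Big|\le2M^{3/2}\|G_x\|\Big(\int\frac{G^2}h\Big)^{1/2}+M^2\int\frac{G^2}h\lesssim M.$$
Since $F_{xx}$ vanishes somewhere, $G^2\lesssim Mh$. Now use $h_x^2\le Mh$.

(iv) Differentiating (9) gives $\mathcal L(F_t)=h_{tx}+h_tG/h$. By (10), the bound on $G$, and (7),
$$\mathcal N(F_t)\lesssim\int\frac{|h_t|}{\sqrt h}\big(\sqrt h\,|F_{tx}|+\sqrt M\,|F_t|\big)\lesssim\sqrt{MD\,\mathcal N(F_t)}.\qquad∎$$

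**Proposition 4.** $\displaystyle\max_{[0,T]}S+\int_0^T\|h_{xx}\|^2dt\lesssim S(0)$.

*Proof.* On $[a,b]$ we use (4) with
$$\psi=F\,\chi(y/h),\qquad\chi(z)=3z^2-2z^3,\qquad w=(-\psi_y,\psi_x),\qquad\zeta=F_x .$$
The traces are correct because $\chi(0)=\chi'(0)=\chi'(1)=0$ and $\chi(1)=1$. The pull-back of $w$ lies in $C_tH^2\cap C^1_tL^2$, and $\psi_t\in H^1(\Omega)$. This justifies the calculations below.

*Size of the test function.* The chain rule gives
$$
|w|\lesssim\frac{|F|}h+|F_x|,\qquad|\psi_t|\lesssim|F_t|+\frac{|Fh_t|}h,\qquad
|\psi_{xx}|\lesssim|F_{xx}|+\frac{|F_xh_x|}h+\frac{|F|}h\Big(|h_{xx}|+\frac{h_x^2}h\Big).
$$
Integration in $y$ contributes a factor $h$. Also $\|hF_x\|_{L^\infty}\lesssim\|hF_x\|_1\lesssim\sqrt M$ by Lemma 3(i). So Lemmas 2 and 3, with (7), yield
$$\|w\|^2+\|hw\|_{L^\infty}^2\lesssim M,\qquad\|\psi_t\|^2\lesssim MD,\qquad\|\psi_{xx}\|^2\lesssim M\|h_{xx}\|^2\lesssim MB.\tag{11}$$

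*Viscosity.* Since $u_1\in H^1_0(\Omega)$, we have $\int_\Omega\partial_xu_1\,\psi_{xy}=\int_\Omega\partial_yu_1\,\psi_{xx}$. Moreover $\psi_{yyy}=-12F/h^3$. Using $\operatorname{div}u=0$, we get
$$\int_\Omega\nabla u:\nabla w=-12\int\frac{QF}{h^3}+\int_\Omega(\partial_xu_2-2\partial_yu_1)\psi_{xx}.$$
By (8) and (9),
$$\int\frac{(F-h_x)^2}{h^3}=\frac1{M^2}\int\frac{F_{xx}^2}h\lesssim MB.$$
Thus (6), (7) and (11) give
$$\int_\Omega\nabla u:\nabla w=-6S'+O\big(\sqrt{MDB}\big).$$

*Inertia.* Let $I=\rho_f\int_\Omega u\cdot w+\rho_s\int h_tF_x$, so that $|I|\lesssim\sqrt M$. The two inertial terms in (4) add up to
$$I'-\rho_s\int h_tF_{tx}-\rho_f\int_\Omega u\cdot w_t-\rho_f\int h_t^2F_x+\rho_f\int_\Omega(u\cdot\nabla u)\cdot w .$$
The first integral is $O(MD)$ by (7) and Lemma 3(iv). The last two are $O(\|hw\|_{L^\infty}D)$ by (7). For the remaining one, $\psi_t|_{y=h}=F_t$ gives
$$\int_\Omega u\cdot w_t=\int_\Omega(\partial_yu_1-\partial_xu_2)\psi_t-\int h_th_xF_t=O(\sqrt M\,D).$$
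So the inertial terms equal $I'+O(MD)$.

*Elasticity and damping.* By Lemma 3(i) and (ii), the last term of (4) is $-\beta\mathcal N(F_x)-\alpha B+O(\sqrt{DB})$.

Adding the three contributions and applying Young's inequality, we obtain
$$(6\mu S-I)'+\frac\alpha2B\lesssim MD.$$
Write $S_*=\max_{[a,b]}S=M/C_0$. Integration in time gives
$$S_*+\int_a^bB\le C_*\Big(S(a)+\sqrt{S_*}+S_*\int_a^bD\Big).$$
If $\int_a^bD\le1/(2C_*)$, it follows that $S_*+\int_a^bB\lesssim1+S(a)\lesssim S(a)$. By (5), the interval $[0,T]$ splits into at most $1+2C_*E(0)$ such intervals. Iterating over them and using Lemma 3(ii) proves the proposition. ∎

Proposition 4 and (8) prove Theorem 1(a).

## 4. The regularity estimate

Constants may now depend on the quantities listed in Theorem 1(b). In particular, $h$, $1/h$ and $|h_x|$ are $\lesssim1$. Repeated indices are summed.

### 4.1. Preparations

Put $b_1=(h,-zh_x)$, $b_2=(0,1)$ and $A=h^{-1}b_j\otimes b_j$. The fields $b_j$ are divergence free on $\mathcal O$, and $h\,\partial_j$ pulls back to $b_j\cdot\nabla$. The fluid equations and (3) become
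$$\rho_fh\,\partial_tU_i-\operatorname{div}\Sigma_i=f_i,\qquad b_i\cdot\nabla U_i=0,\qquad\Phi=-\Sigma_2\cdot e_2|_{z=1},\tag{12}$$
where
$$\Sigma_i=\mu A\nabla U_i-Pb_i,\qquad f=\rho_f\big(zh_tU_z-U_j\,b_j\cdot\nabla U\big).$$
The matrix $A$ is bounded and uniformly positive, and $|\nabla A|+|\nabla b_1|\lesssim1+|h_{xx}|$. For a strong solution, $\Sigma_i\in L^2_tH^1$ and hence $\Phi\in L^2_tH^{1/2}$.

We need two facts about functions $g,q\in H^1(\mathcal O)$. For $j=0,1$,
$$\|g(\cdot,j)\|^2\lesssim\|g\|\,\|g\|_{H^1},\qquad\big\||\partial_x|^{1/2}g(\cdot,j)\big\|^2\lesssim\|g_x\|\,\|g\|_{H^1}.\tag{13}$$
To see this, apply $|v(j)|^2\lesssim\|v\|_{L^2(0,1)}\|v\|_{H^1(0,1)}$ to each Fourier mode in $x$ and sum. Second,
$$\int_{\mathcal O}(g_xq_z-g_zq_x)=\langle g_x,q\rangle\Big|_{z=0}^{z=1}.\tag{14}$$
For smooth functions the integrand is $(g_xq)_z-(g_zq)_x$. The general case follows by density.

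**Lemma 5.** *Suppose $h$ solves the beam equation with data in $H^3\times H^1$, $\Phi\in L^2_tH^{1/2}$ and $h_t\in L^2_tH^{3/2}$. Then $(h,h_t)\in C_t(H^3\times H^1)$. The energy $E_1=\frac12(\rho_s\|h_{tx}\|^2+\beta\|h_{xx}\|^2+\alpha\|h_{xxx}\|^2)$ is absolutely continuous, and*
$$E_1'+\gamma\|h_{txx}\|^2=-\langle h_{txx},\Phi\rangle .$$

*Proof.* The identity holds for each Fourier mode. By Cauchy–Schwarz, the right-hand sides are absolutely summable in $L^1(0,T)$, so we may sum the identities. The suprema in time of the modal energies are also summable. Hence the Fourier series of $(h,h_t)$ converges in $C_t(H^3\times H^1)$. ∎

### 4.2. The estimate

**Proposition 6.** *The bound (2), restricted to $[0,T]$, holds with a constant independent of $T$ and of $\gamma\in[0,1]$.*

*Proof.* Let $\eta=h-H$. We want to bound $\sup X+\int_0^TY$, where
$$X=1+\|U\|_{H^1}^2+\|\eta\|_3^2+\|h_t\|_1^2,\qquad Y=\|U\|_{H^2}^2+\|U_t\|^2+\|P\|_{H^1}^2+\|\eta\|_{7/2}^2 .$$
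Denote the tangential part of $Y$ and the lower-order terms by
$$\Theta=\|\nabla U_x\|^2,\qquad R=\big\|(1+|h_{xx}|+|h_t|+|U|)\nabla U\big\|^2+\|\eta\|_3^2 .$$
Then $\|f\|^2\lesssim R$. The trace and Poincaré inequalities give $\|h_t\|_{3/2}^2\lesssim\Theta$.

To bound $R$, note that $\|h_{xx}\|_{L^\infty}^2+\|h_t\|_{L^\infty}^2\lesssim X$ and $\|\nabla U\|^2\lesssim\min(D,X)$. Agmon's inequality gives $\|U\|_{L^\infty}^2\lesssim\|U\|\|U\|_{H^2}\lesssim\sqrt Y$. Interpolating $\|\eta\|_3$ between $\|h_{xx}\|$ and $\|\eta\|_{7/2}$, we find, for every $\varepsilon>0$,
$$R\le\varepsilon Y+C_\varepsilon\big(D+\|h_{xx}\|^2\big)X.\tag{15}$$

All error terms below are controlled by $J=\sqrt{(\Theta+R)(Y+R)}$. In particular, $\Theta+R+\sqrt{\Theta Y}+\sqrt{RY}\lesssim J$.

**Step 1: tangential derivatives.** Multiply (12) by $-\partial_x^2U_i$. Apply (14) with $g=\partial_xU_i$ and $q=\Sigma_i\cdot e_2$ to get
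$$-\rho_f\int_{\mathcal O}hU_t\cdot U_{xx}-\langle h_{txx},\Phi\rangle+\int_{\mathcal O}\partial_x\Sigma_i\cdot\nabla\partial_xU_i=-\int_{\mathcal O}f\cdot U_{xx}.$$
The right side is $O(\sqrt{RY})$, and the boundary term is given by Lemma 5. Mollifying $U$ in time shows that
$$-\int_{\mathcal O}hU_t\cdot U_{xx}=\frac12\frac d{dt}\int_{\mathcal O}h|U_x|^2+\int_{\mathcal O}\Big(h_xU_t\cdot U_x-\frac12h_t|U_x|^2\Big).$$
The last integral is $O(\sqrt{RY})$. The viscous part of $\partial_x\Sigma_i$ contributes at least $c\Theta-C\sqrt{RY}$.

For the pressure part, differentiating the constraint gives $b_i\cdot\nabla\partial_xU_i=-\partial_xb_1\cdot\nabla U_1$. Also $\partial_xU_1\in H^1_0(\mathcal O)$ and $\operatorname{div}\partial_xb_1=0$. Hence
$$\int_{\mathcal O}\partial_x(Pb_i)\cdot\nabla\partial_xU_i=-\int_{\mathcal O}\partial_xb_1\cdot\big(P_x\nabla U_1+\partial_xU_1\nabla P\big)=O(\sqrt{RY}).$$
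With $X_1=E_1+\frac{\rho_f}2\int_{\mathcal O}h|U_x|^2$, we conclude that
$$X_1'+c\,\Theta\lesssim\sqrt{RY}.\tag{16}$$

**Step 2: the height.** Pair the beam equation with $|\partial_x|^3\eta$, mode by mode, and put $X_2=\rho_s\int h_t\,|\partial_x|^3\eta$. Since $\|\Phi\|^2\lesssim Y$,
$$X_2'+c\|\eta\|_{7/2}^2\lesssim\|h_t\|_{3/2}^2+\gamma\|h_t\|_{3/2}\|\eta\|_{7/2}+\|\Phi\|\,\|\eta\|_3\lesssim J.\tag{17}$$
Note that $|X_2|\lesssim X_1$.

**Step 3: the pressure.** For a smooth periodic function $q(x,y)$ independent of time, $\int_\Omega u\cdot\nabla q=\int h_t\,q(x,h)$. Differentiate this in time. The term $\int h_t^2q_y(x,h)$ appears on both sides and cancels, leaving
$$\int_\Omega u_t\cdot\nabla q=\langle h_{tt},q|_{y=h}\rangle .$$
Using a countable dense family of such $q$, we see that for almost every $t$ this holds for all $q\in H^1(\Omega(t))$. In particular it holds for $q=p$.

Let $p_\Gamma=p|_{y=h}$. By (3), the beam equation reads $\rho_sh_{tt}=p_\Gamma-\Psi$, where
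$$\Psi=\alpha h_{xxxx}-\beta h_{xx}-\gamma h_{txx}+\mu N\cdot\nabla u_2|_{y=h}.$$
Multiplying the momentum equation by $\nabla p$ therefore gives
$$\|\nabla p\|^2+\frac{\rho_f}{\rho_s}\|p_\Gamma\|^2=\frac{\rho_f}{\rho_s}\langle\Psi,p_\Gamma\rangle-\rho_f\int_\Omega(u\cdot\nabla u)\cdot\nabla p+\mu\int_\Omega\Delta u\cdot\nabla p.\tag{18}$$
Both accelerations have disappeared, and the left side is at least $c\|P\|_{H^1}^2$. We have $\|u\cdot\nabla u\|^2\lesssim R$. The first inequality in (13), applied to $\nabla U$, gives
$$\|\Psi\|_{-1/2}^2\lesssim\|\eta\|_{7/2}^2+\Theta+\sqrt{RY}.$$

For the last term of (18), let $\omega=\partial_xu_2-\partial_yu_1$. Its pull-back $W=h^{-1}(b_1\cdot\nabla U_2-\partial_zU_1)$ satisfies
$$\|W_x\|^2\lesssim\Theta+R,\qquad\|W\|_{H^1}^2\lesssim Y+R.$$
Since $\Delta u=(-\omega_y,\omega_x)$, the term in question is the integral of a Jacobian, and so keeps its form under the change of variables. By (14) and (13),
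$$\Big|\int_\Omega\Delta u\cdot\nabla p\Big|=\Big|\int_{\mathcal O}(W_xP_z-W_zP_x)\Big|\lesssim\big(\|W_x\|\,\|W\|_{H^1}\big)^{1/2}\|P\|_{H^1}\lesssim\sqrt J\,\|P\|_{H^1}.$$
Thus (18) yields
$$\|P\|_{H^1}^2\lesssim\|\eta\|_{7/2}^2+J.\tag{19}$$

**Step 4: the normal derivative.** The first component of (12) is a heat equation in $z$ with zero boundary values:
$$\rho_f\partial_tU_1-\mu\frac{1+z^2h_x^2}{h^2}\,\partial_z^2U_1=g,\qquad\|g\|^2\lesssim\|P\|_{H^1}^2+\Theta+R .$$
Multiply by $-\partial_z^2U_1$ and put $X_3=\frac{\rho_f}2\|\partial_zU_1\|^2$. Using (19), we get
$$X_3'+c\|\partial_z^2U_1\|^2\lesssim\|\eta\|_{7/2}^2+J.\tag{20}$$

**Step 5: conclusion.** The constraint reads $\partial_zU_2=-b_1\cdot\nabla U_1$. It shows that $X$ is comparable to $1+X_1+X_3$, and that $\|U\|_{H^2}^2\lesssim\|\partial_z^2U_1\|^2+\Theta+R$. Equation (12) gives $\|U_t\|^2\lesssim\|U\|_{H^2}^2+\|P\|_{H^1}^2+R$. Together with (19), these bounds give
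$$Y\lesssim\|\partial_z^2U_1\|^2+\|\eta\|_{7/2}^2+J .$$

Add (20) to $\kappa$ times (17), with $\kappa$ a large constant. Since $J\le\varepsilon Y+C_\varepsilon(\Theta+R)$, we obtain
$$(X_3+\kappa X_2)'+cY\lesssim\Theta+R .$$
Now add $\kappa_1$ times (16), with $\kappa_1$ larger still. Then $Z=1+\kappa_1X_1+\kappa X_2+X_3$ is comparable to $X$, and Young's inequality gives
$$Z'+cY\lesssim R.\tag{21}$$
By (15), after decreasing $c$,
$$Z'+cY\lesssim\big(D+\|h_{xx}\|^2\big)Z .$$
The coefficient has time integral $\lesssim1$, by (5) and Proposition 4. Gronwall's lemma and (15) give $\sup X+\int_0^T(Y+R)\lesssim1$. By the chain rule and the beam equation, every integrand in (2) is $\lesssim Y+R$. ∎

## 5. Proof of Theorem 1(b)

### Existence

For $\gamma\in(0,1]$, take the solution from Theorem A. By Propositions 4 and 6 it is global, and it satisfies (2) and a positive lower bound on $h$, uniformly in $\gamma$.

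Along a sequence $\gamma\to0$, the functions $(h^\gamma,U^\gamma,P^\gamma)$ converge weakly-$*$ in the corresponding spaces. By the Aubin–Lions–Simon lemma and a diagonal argument, we may also assume that on every $[0,T]$
$$h^\gamma\to h\ \text{ in }C_tC^1,\qquad h^\gamma_t\to h_t\ \text{ in }C_tC^0,\qquad U^\gamma\to U\ \text{ in }C_tL^2 .$$
Each term of $h^\gamma U^\gamma_t$, $\Sigma_i^\gamma$, $f^\gamma$ and the constraint is a strongly convergent factor times a weakly convergent one. Moreover, $\Sigma_i^\gamma$ is bounded in $L^2_tH^1$, so its traces converge weakly. Hence the limit solves (12) and the undamped beam equation, with the prescribed initial and boundary values. It inherits the bounds by weak lower semicontinuity.

Finally, $U\in L^2_tH^2\cap H^1_tL^2\subset C_tH^1$, and Lemma 5 gives $(h,h_t)\in C_t(H^3\times H^1)$. So the limit is a global strong solution, and (5) and Proposition 6 apply to it.

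### Uniqueness

Let $(h,U,P)$ and $(\tilde h,\tilde U,\tilde P)$ be strong solutions on $[0,T]$ with $\gamma=0$ and the same mean height. Constants may now depend on upper bounds for $X$ and $1/h$ for both solutions. Put
$$\xi=h-\tilde h,\qquad\theta=\xi/h,\qquad r=\tilde U_1\,(\theta,-zh\theta_x),\qquad V=U-\tilde U+r .$$
The correction $r$ vanishes on $\partial\mathcal O$ and is chosen so that $V_ib_i=U_ib_i-\tilde U_i\tilde b_i$. Therefore $b_i\cdot\nabla V_i=0$, and $V$ has traces $0$ and $\xi_te_2$. Also $V\in C_tH^1\cap H^1_tL^2$. Set
$$d^2=\rho_f\int_{\mathcal O}h|V|^2+\rho_s\|\xi_t\|^2+\beta\|\xi_x\|^2+\alpha\|\xi_{xx}\|^2,$$
$$\lambda=1+\|U\|_{H^2}+\|\tilde U\|_{H^2}+\|\tilde U_t\|+\|\tilde P\|\in L^2(0,T).$$

**Lemma 7.** $(d^2)'+c\|V\|_{H^1}^2\lesssim\lambda^2d^2$.

*Proof.* Since $\xi$ has mean zero, $\|\xi\|_2+\|\theta\|_2+\|\theta_t\|\lesssim d$. Hence $\|r\|\lesssim d$ and $\|r\|_{H^1}\lesssim\lambda d$. We can write
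$$\Sigma_i-\tilde\Sigma_i=\mu A\nabla V_i-(P-\tilde P)b_i+K_i,$$
where $K_i=\mu(A-\tilde A)\nabla\tilde U_i-\mu A\nabla r_i-\tilde P(b_i-\tilde b_i)$ satisfies $\|K_i\|\lesssim\lambda d$.

Test the difference of the fluid equations with $V$, and the difference of the beam equations with $\xi_t$. The boundary terms cancel and $P-\tilde P$ drops out:
$$\tfrac12(d^2)'+\mu\int_{\mathcal O}A\nabla V_i\cdot\nabla V_i=\int_{\mathcal O}\Big[\rho_f\big(\tfrac12h_tV-\xi\tilde U_t+hr_t\big)+f-\tilde f\Big]\cdot V-\int_{\mathcal O}K_i\cdot\nabla V_i .$$
It suffices to bound the right side by $C\lambda d\|V\|_{H^1}$. This is immediate for the terms containing $h_tV$, $\xi\tilde U_t$ and $K_i$.

Every term of $r_t$ has $L^2$ norm $\lesssim\lambda d$, except $-zh\tilde U_1\theta_{tx}e_2$. For that term we integrate by parts in $x$:
$$\Big|\int_{\mathcal O}zh^2\tilde U_1V_2\,\theta_{tx}\Big|\lesssim\|\theta_t\|\,\|\tilde U_1V_2\|_{H^1}\lesssim\lambda d\|V\|_{H^1}.$$
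Finally,
$$|f-\tilde f|\lesssim(1+|U|)|\nabla V|+(1+|U|)|\nabla r|+(|\xi_t|+|V|)|\nabla\tilde U| .$$
For the first summand use $\|U\|_{L^\infty}\lesssim\lambda$ and $\|V\|\lesssim d$. For the other two use Hölder's inequality with $\|U\|_{L^4}\lesssim1$, $\|\nabla\tilde U\|_{L^4}\lesssim\lambda$ and $\|V\|_{L^4}\lesssim\|V\|_{H^1}$. ∎

If the initial data agree, then $d(0)=0$, so $d\equiv0$ by Gronwall's lemma. Thus $h=\tilde h$ and $u=\tilde u$. The momentum equation then determines $\nabla p$, and the beam equation determines the trace of $p$. This completes the proof of Theorem 1. ∎

## 6. Supplement: smoothing at positive times

The same estimates give the remaining theorem of [L].

**Theorem 8** ([L, Theorem 1.4]). *For $T<\infty$ and $1\le q<2$, the solution of Theorem 1(b) satisfies*
$$\operatorname*{ess\,sup}_{0<t\le T}\,t\big(\|u_t\|+\|u\|_{H^2}+\|p\|_{H^1}+\|h_{tt}\|+\|h_t\|_2+\|h\|_4\big)+\|t\nabla u_t\|_{L^2(0,T;L^2)}\le C_T$$
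*and $\|u\|_{L^q(0,T;W^{1,\infty})}\le C_{T,q}$. The constants depend on the data only as in Theorem 1(b).*

*Proof.* **Time derivatives.** Apply Lemma 7 to the solution and its time translate $(h,U,P)(t+\tau)$, where $0<\tau<1$. Constants may depend on $T$ but not on $\tau$. Let $\varphi(t)=t(2T-t)$ on $[0,2T]$, and $\varphi=0$ elsewhere. Multiplying Lemma 7 by $\varphi^2$ and using Gronwall's lemma gives
$$m^2:=\sup_t\varphi^2d^2+\int_0^{2T}\varphi^2\|V\|_{H^1}^2\lesssim\int_0^{2T}\varphi\,d^2 .$$
By (2) and the bound $\|r\|\lesssim\lambda\|\xi\|_1$, on $[0,2T]$ we have
$$\|\xi\|_{L^\infty_tH^1}+\|\xi_t\|_{L^2_tH^{-1/2}}+\|V\|_{L^2_tL^2}\lesssim\tau .$$
Interpolation and the trace theorem give $\|\xi_t\|^2\lesssim\|\xi_t\|_{-1/2}\|V\|_{H^1}$. Hence $\int_0^{2T}\varphi\|\xi_t\|^2\lesssim\tau m$.

Next, pair the equation for $\xi$ with $\varphi\xi$, and move the time shift from $\Phi$ onto $\varphi\xi$:
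$$\alpha\int_0^{2T}\varphi\|\xi_{xx}\|^2\le\rho_s\int_0^{2T}\langle\xi_t,(\varphi\xi)_t\rangle+\int_0^\infty\big\langle\Phi(t),(\varphi\xi)(t)-(\varphi\xi)(t-\tau)\big\rangle dt\lesssim\tau m+\tau^2 .$$
Here we used $\|\Phi\|_{L^2_tH^{1/2}}\lesssim1$ and $\|(\varphi\xi)_t\|_{L^2_tH^{-1/2}}\lesssim\tau$. Thus $m^2\lesssim\tau m+\tau^2$, so $m\lesssim\tau$.

Divide by $\tau$, recall the bounds on $r$ from Lemma 7, and let $\tau\to0$. On $(0,T)$ this gives
$$n:=1+\|U_t\|+\|h_{tt}\|+\|h_t\|_2\lesssim1/t,\qquad\|tU_t\|_{L^2_tH^1}\lesssim1 .$$
The pull-back of $u_t$ is $U_t-(zh_t/h)U_z$. The second term has $L^2$ norm $\lesssim1$. Its $H^1$ norm is $\lesssim\|U\|_{H^2}$, because $H^1(\mathcal O)\subset L^\infty_xL^2_z$. This proves the claims about $u_t$.

**Space derivatives.** Since $X\lesssim1$, we have $R\lesssim1+\sqrt Y$. The formula for $\frac d{dt}\int_{\mathcal O}h|U_x|^2$ in Step 1 and Lemma 5 give $|X_1'|\lesssim n(1+\sqrt Y)$. Directly from the definitions, $|X_2'|\lesssim n$ and $|X_3'|\lesssim n\sqrt Y$. So (21) yields $Y\lesssim n^2\lesssim t^{-2}$. The beam equation then gives $\|h\|_4\lesssim1/t$.

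**The Lipschitz bound.** Choose $0<\nu<1/q-1/2$ and put $s=2/(1-\nu)$. We use the classical interior and boundary $L^s$ estimates for the Stokes system in $C^2$ domains [G, Chapter IV]. They are local, so they apply in the periodic channel:
$$\|u\|_{W^{2,s}}\lesssim\|\mu\Delta u-\nabla p\|_{L^s}+\|u\|_{W^{2-1/s,s}(\partial\Omega)}+\|u\|_{W^{1,s}}+\|p\|_{L^s}.$$
The constant is uniform in time because $1/h$ and $\|h\|_3$ are bounded. By Sobolev embedding and interpolation,
$$\|u\|_{W^{1,\infty}}\lesssim\|u_t\|_{L^s}+\|h_t\|_{3/2+\nu}+\sqrt Y\lesssim t^{-\nu}\|u_t\|^{1-\nu}\|tu_t\|_{H^1}^\nu+t^{-1/2-\nu}+\sqrt Y .$$
By Hölder's inequality and the choice of $\nu$, each term on the right is bounded in $L^q(0,T)$. ∎
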